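\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\V{\mathcal V}
\def\one{\mathbf 1}
\def\ep{\varepsilon}
\def\loc{\mathrm{loc}}
\def\CH{C_{\mathrm H}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Strichartz estimates for critical Schr\"odinger operators:\\ a characterization by positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the validity of global-in-time Strichartz estimates for non-negative Schr\"odinger operators $H=-\Delta+V$ on $\R^n$, $n\ge3$, with $V\in L^{n/2,\infty}$. No smallness, symmetry, regularity, coercivity or spectral condition is imposed. For an admissible pair $(p,q)$ with $q>2$ (and $q>3$ if $n=3$), we prove that the following are equivalent: (i) the $L^p_tL^q_x$ estimate for $e^{-itH}$; (ii) the free $L^2$--$L^q$ decay of $e^{-tH}$; (iii) the reverse H\"older inequality with exponent $q$ for some positive supersolution. The same holds with $L^{q,\infty}$ in place of $L^q$, the endpoint included. In particular, the weak-type endpoint estimate known for the critical inverse-square potential holds for every $V\in L^{n/2,\infty}$ whose negative part has no larger distribution function, as well as for critical dipoles and for potentials with several critical poles.
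\end{abstract}

\section{Introduction}

We study the global-in-time behavior of $e^{-itH}$ for non-negative operators
$$
H=-\Delta+V(x),\quad x\in\R^n,\quad n\ge3,
$$
where $V$ is real and belongs to the weak Lebesgue space $L^{n/2,\infty}(\R^n)$. This class is invariant under $V\mapsto\lambda^2V(\lambda\,\cdot)$ and contains inverse-square potentials with any finite number of poles.

A pair $(p,q)$ is called admissible if $p,q\ge2$ and $2/p+n/q=n/2$. The endpoint pair is $(2,2^*)$, where $2^*=2n/(n-2)$. We also set $2_*=2n/(n+2)$. When $V=0$, the Strichartz estimate
\begin{equation}\label{Str}
\norm{e^{-itH}f}_{L^p(\R;L^q(\R^n))}\le C\norm f_{L^2(\R^n)}
\end{equation}
holds for all admissible pairs, see \cite{KeTa}. It can fail for non-negative potentials which are slightly more singular, or decay more slowly, than $|x|^{-2}$ (see \cite{Duy,GVV}).

For large potentials in $L^{n/2,\infty}$ there are two groups of results. In the first, $V$ may have one inverse-square pole. It must then satisfy a repulsivity condition on $x\cdot\nabla V$, and $H$ must be coercive, that is, $H\ge-\delta\Delta$ for some $\delta>0$ (see \cite{BPST1,BPST2,BoMi}). In the second, $V$ belongs to the closure of $C_0^\infty$ in $L^{n/2,\infty}$, which excludes $|x|^{-2}$, and $H$ is assumed to have no eigenvalue or resonance in $[0,\infty)$ (see \cite{RoSc,Gol,Bec,Miz2}).

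Critical operators belong to neither group. The model is $V=-\CH|x|^{-2}$, where $\CH=(n-2)^2/4$ is the Hardy constant. For this potential Suzuki \cite{Suz} proved the non-endpoint estimates. Mizutani \cite{Miz1} showed that the endpoint estimate fails, but that it holds with $L^{2^*,\infty}$ in place of $L^{2^*}$. His proof separates variables and identifies the radial part of $H$ with that of the Laplacian on $\R^2$, to which Tao's estimate \cite{Tao} applies. He also obtained non-endpoint estimates for certain radial perturbations, under a zero energy condition. See \cite{MiYa} for related operators of other orders. We know of no result for general non-radial perturbations of this model or for several critical poles, and of no necessary and sufficient condition for \eqref{Str}.

In this paper we give such a condition. We show that
\begin{itemize}
\item a Strichartz estimate, of strong or weak type, holds exactly when the corresponding decay estimate for the heat semigroup does;
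\item both are decided by the local integrability, uniformly over all scales, of one positive solution of $H\phi=0$;
\item among the potentials whose negative part has at most its size in $L^{n/2,\infty}$, the critical inverse-square potential is the worst one for these estimates.
\end{itemize}
In the model case $\phi=|x|^{-(n-2)/2}$. The dichotomy found in \cite{Miz1} thus reflects the fact that this function lies in $L^{2^*,\infty}$ but not in $L^{2^*}_\loc$.

\section{Main results}

Let $V\in L^{n/2,\infty}(\R^n)$ be real and set
$$
Q(u)=\int(|\nabla u|^2+V|u|^2)dx,\quad u\in C_0^\infty(\R^n).
$$
This form is continuous on $H^1$. If it is non-negative and closable, $H$ denotes the self-adjoint operator associated with its closure. A \emph{positive supersolution} is a function $\phi\ge0$, $\phi\not\equiv0$, such that $\phi,V\phi\in L^1_\loc$ and $(-\Delta+V)\phi\ge0$ as a distribution. We write $\phi_B$ for the mean of $\phi$ over $B$.

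\begin{theorem}\label{main}
Let $Q$ be non-negative and closable. Let $(p,q)$ be admissible with $q>\max\{2,n/(n-2)\}$, and let $X$ be either $L^q(\R^n)$ or $L^{q,\infty}(\R^n)$. Then the following are equivalent.
\begin{itemize}
\item[\rm(S)] $\norm{e^{-itH}f}_{L^p(\R;X)}\le C\norm f_{L^2}$ for all $f\in L^2$.
\item[\rm(H)] $\norm{e^{-tH}}_{L^2\to X}\le Ct^{-1/p}$ for all $t>0$.
\item[\rm(R)] There is a positive supersolution $\phi$ such that $\norm{\one_B\phi}_X\le C|B|^{1/q}\phi_B$ for all balls $B$.
\end{itemize}
If $p>2$, they are also equivalent to
\begin{itemize}
\item[\rm(G)] $\norm u_X\le CQ(u)^{1/p}\norm u_{L^2}^{1-2/p}$ for all $u\in C_0^\infty$.
\end{itemize}
When these conditions hold, $\phi$ can be chosen to be a solution, and the spectrum of $H$ is purely absolutely continuous. The constant in {\rm(S)} depends only on $n$, $X$, and upper bounds for $\norm V_{L^{n/2,\infty}}$ and for the constant in {\rm(H)} or {\rm(R)}.
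\end{theorem}

Condition (R) by itself implies that $Q$ is non-negative and closable (Proposition \ref{smooth}), so it can be checked without defining $H$.

\begin{remark}
For $n\ge4$ the theorem covers every admissible pair except the trivial one $(\infty,2)$. For $n=3$ it requires $q>3$, which we use to make sense of $V\phi$. The estimates with $q\le3$ follow by interpolation as soon as one with $q>3$ holds. Hence the validity of the whole non-endpoint family is characterized in all dimensions $n\ge3$. We do not treat the case where $n=3$ and every estimate with $q>3$ fails.
\end{remark}

The next properties are not apparent from (S), since $e^{-itH}$ obeys no comparison principle.

\begin{corollary}\label{structure}
Let $(p,q)$ and $X$ be as in Theorem \ref{main}, and let $\mathcal S_X$ be the set of $V\in L^{n/2,\infty}$ for which $Q$ is non-negative and closable and {\rm(S)} holds. Then $\mathcal S_X$ is convex. If $V_1\in\mathcal S_X$, $V_2\in L^{n/2,\infty}$ and $V_2\ge V_1$, then $V_2\in\mathcal S_X$. If $V\in\mathcal S_{L^q}$ and $q<2^*$, then $V\in\mathcal S_{L^{q+\ep}}$ for some $\ep>0$.
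\end{corollary}

The criterion is easy to verify for many critical operators.

\begin{corollary}\label{examples}
Suppose that $V\in L^{n/2,\infty}$ satisfies one of the following.
\begin{itemize}
\item[\rm(1)] $|\{V<-\lambda\}|\le|\{\CH|x|^{-2}>\lambda\}|$ for all $\lambda>0$.
\item[\rm(2)] $V\ge a(x/|x|)|x|^{-2}$, where $a\in L^\infty(\mathbb S^{n-1})$ and $-\Delta_{\mathbb S^{n-1}}+a\ge-\CH$.
\item[\rm(3)] $V\ge-\frac14|\nabla G|^2/G^2$, where $G=\sum_{i=1}^Nc_i|x-y_i|^{2-n}$ and $c_i>0$.
\end{itemize}
Then $Q$ is non-negative and closable, and
\begin{equation}\label{weak}
\norm{e^{-itH}f}_{L^2(\R;L^{2^*,\infty})}\le C\norm f_{L^2}.
\end{equation}
Moreover, for all admissible $(p,q)$ and $(\tilde p,\tilde q)$ with $p,\tilde p>2$, one has \eqref{Str} and
\begin{equation}\label{inhom}
\Big\|\int_0^te^{-i(t-s)H}F(s)ds\Big\|_{L^p_tL^q_x\cap L^2_tL^{2^*,\infty}_x}\le C\norm F_{L^{\tilde p'}_tL^{\tilde q'}_x}.
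\end{equation}
\end{corollary}

Case (1) puts no condition on the shape of $V$, nor on the size of its positive part. Case (2) contains the dipole potential at its critical strength. The lower bounds in (3) are Hardy weights of the type constructed in \cite{DFP}. They have the critical coupling $\CH$ at each of the $N$ poles and at infinity. By \cite{Miz1}, the conclusion \eqref{weak} cannot be improved to $L^{2^*,r}$ with $r<\infty$ for any of the three classes.

Finally, every threshold in the range of Theorem \ref{main} occurs, even for smooth potentials.

\begin{proposition}\label{threshold}
Let $(n-2)/2\le\beta<\min\{n/2,n-2\}$ and $V=\langle x\rangle^\beta\Delta\langle x\rangle^{-\beta}$. For admissible $(p,q)$, {\rm(S)} holds with $X=L^q$ if and only if $q<n/\beta$, and with $X=L^{q,\infty}$ if and only if $q\le n/\beta$.
\end{proposition}

\begin{remark}
The main implication is (H)$\Rightarrow$(S). We first prove that the local $L^2$ averages of a solution, at the scale of its wavelength, satisfy \emph{all} the free Strichartz estimates. This rests on a resolvent estimate for such averages, which never requires the inversion of a Birman--Schwinger operator near zero energy. The function $\phi$ then describes the solution below its wavelength. In the weak-type case there is no Littlewood--Paley theory in $X$, and we sum over frequencies by a maximal inequality on trees of dyadic cubes.

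We use several known ideas. The passage from resolvent to Strichartz estimates is that of \cite{RoSc,BPST2}. The compactness argument for the resolvent is modeled on \cite{GoSc,IoSc}, and the uniform estimates for conjugated free operators on \cite{KRS}. The localization of Carleman estimates and the flattening of weights come from Koch--Tataru \cite{KoTa}, and the device of varying a linear weight comes from Wolff \cite{Wol}. Reverse H\"older and logarithmic estimates for positive solutions were developed by Jaye--Maz'ya--Verbitsky \cite{JMV}. For radial potentials, the decay of $e^{-tH}$ was described through the positive solution by Ioku--Ishige--Yanagida \cite{IIY}.
\end{remark}

\noindent{\it Notation}. We write $\norm\cdot_b$ for the $L^b$ norm and $\langle x\rangle=(1+|x|^2)^{1/2}$. The space $L^{b,\infty}$ carries the norm $\sup_F|F|^{1/b-1}\int_F|f|$. A ball $B$ has radius $r$, and $\lambda B$ is its concentric dilate. We fix a radial $0\le\eta\in C_0^\infty(B(0,1))$ with integral one and set $\eta_\delta=\delta^{-n}\eta(\cdot/\delta)$. We also fix
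$$
\max\{2,n/(n-2)\}<q_0<q,\qquad r_0=q_0'<n/2.
$$
Then $X\subset L^{q_0}_\loc$ and $\norm V_{L^{r_0}(B)}\le Cr^{n/r_0-2}$.

\medskip
The paper is organized as follows. Section \ref{sec3} deals with (H), (R) and (G), and reduces the problem to uniform estimates for smooth potentials. Theorem \ref{main} is proved in Section \ref{sec4} and its consequences in Section \ref{sec5}. Appendix \ref{appA} contains the resolvent estimate, and Appendix \ref{appB} the uniqueness theorem on which it depends.

\section{Positive solutions and the heat semigroup}\label{sec3}

\subsection{Local estimates}

Let $V_\ep=\eta_\ep*V$, with form $Q_\ep$ and operator $H_\ep$. The potential $V_\ep$ is smooth and bounded. If $Q\ge0$, convexity gives
$$
Q_\ep(u)=\int\eta_\ep(y)Q(u(\cdot+y))dy\ge Q(\eta_\ep*u),\quad u\in H^1.
$$
Suppose that $Q$ is also closable, with closure $\overline Q$. Then $\overline Q(u)\le\liminf Q_\ep(u_\ep)$ whenever $u_\ep\rightharpoonup u$ in $L^2$, while $Q_\ep\to Q$ on the core $C_0^\infty$. This is Mosco convergence, so $H_\ep\to H$ in the strong resolvent sense \cite{Mos}. In particular $(H+\mu)^{-1}$ preserves positivity for $\mu>0$, and $\cos(t\sqrt H)$ propagates with speed at most one.

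We shall also use the inequality
\begin{equation}\label{emb}
\norm u_{q_0}^2\le C(Q(u)+\norm u_2^2),\quad u\in C_0^\infty.
\end{equation}
For $w\in C_0^\infty$ the functional $Q(u,w)=\int u(-\Delta+V)\overline w$ is continuous on $L^{q_0}$. Hence, if $Q\ge0$, \eqref{emb} implies that $Q$ is closable and that $Hu=-\Delta u+Vu$ as distributions for $u\in D(H)$. Condition (H) implies \eqref{emb}. Indeed, interpolation with $L^2$ gives $\norm{e^{-tH}}_{2\to q_0}\le Ct^{-\theta}$ with $\theta<1/2$, so that $(H+1)^{-1/2}$ maps $L^2$ to $L^{q_0}$.

\begin{lemma}\label{local}
Assume {\rm(H)}. For $u\in D(H)$ and any ball $B$,
$$
\norm{\one_Bu}_X\le Cr^{-2/p}\big(\norm u_{L^2(2B)}+r^2\norm{Hu}_{L^2(2B)}\big).
$$
\end{lemma}

\begin{proof}
Let $F$ be an even Schwartz function with $F(0)=1$ and $\supp\widehat F\subset[-1,1]$. By the Paley--Wiener theorem, the Fourier transform of $F_1(\lambda)=(1-F(\lambda))/\lambda^2$ is also supported in $[-1,1]$. By finite propagation speed,
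$$
u=F(r\sqrt H)\one_{2B}u+r^2F_1(r\sqrt H)\one_{2B}Hu\quad\text{on }B.
$$
Both $F$ and $F_1$ are $O(\langle\lambda\rangle^{-2})$. Finally, (H) implies that $(1+r^2H)^{-1}=\int_0^\infty e^{-t}e^{-tr^2H}dt$ has norm $O(r^{-2/p})$ from $L^2$ to $X$.
\end{proof}

\subsection{Construction of a positive solution}

\begin{lemma}\label{log}
Let $0<k\le\infty$ and let $\phi$ be a positive supersolution for the potential $V+k^{-2}$. Then $\psi=\log\phi\in H^1_\loc$ and
\begin{equation}\label{ricc}
\Delta\psi+|\nabla\psi|^2\le V+k^{-2},\qquad\int_B|\nabla\psi|^2\le Cr^{n-2}\quad(r\le k).
\end{equation}
If also $\norm{\one_B\phi}_X\le Cr^{-2/p}\norm\phi_{L^2(2B)}$ whenever $2B\subset B(0,k)$, then
\begin{equation}\label{star}
\norm{\one_Be^{\psi-\psi_B}}_X\le C|B|^{1/q}
\end{equation}
whenever $4B\subset B(0,k)$. The constants do not depend on $k$.
\end{lemma}

\begin{proof}
Put $U=V+k^{-2}$. The function $\tilde\psi=\log(\eta_\ep*\phi+\delta)$ satisfies
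$$
\Delta\tilde\psi+|\nabla\tilde\psi|^2\le\frac{\eta_\ep*(U\phi)}{\eta_\ep*\phi+\delta},
$$
and the right side tends to $U\phi/(\phi+\delta)$ in $L^1_\loc$ as $\ep\to0$. Testing with the square of a cut-off function, we get
$$
\int_B|\nabla\log(\phi+\delta)|^2\le C\Big(r^{n-2}+\int_{2B}|U|\Big).
$$
Since $\phi>0$ on a set of positive measure, Poincar\'e's inequality shows that $\log(\phi+\delta)$ stays bounded in $H^1_\loc$ as $\delta\to0$. Weak lower semicontinuity now gives \eqref{ricc}.

The additional hypothesis is a weak reverse H\"older inequality. In such an inequality the exponent on the right can be lowered to any $\delta>0$ (see \cite[Lemma 3.38]{HKM}). Thus $\norm{\one_B\phi}_X\le C_\delta|B|^{1/q}((\phi^\delta)_{4B})^{1/\delta}$. By \eqref{ricc} and the John--Nirenberg inequality, the last factor is at most $Ce^{\psi_B}$ when $\delta$ is small.
\end{proof}

By this lemma and Jensen's inequality, a positive supersolution satisfies (R) if and only if its logarithm satisfies \eqref{star} on all balls.

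\begin{proposition}\label{HR}
If {\rm(H)} holds, then {\rm(R)} holds for a solution $\phi$.
\end{proposition}

\begin{proof}
Let $\phi_k=(H+k^{-2})^{-1}f_k$, where $0\le f_k\in C_0^\infty$ is non-zero and vanishes on $B(0,k)$. By Lemma \ref{local}, the whole of Lemma \ref{log} applies to $\phi_k$. We normalize $f_k$ so that $\psi_k=\log\phi_k$ has mean zero on $B(0,1)$. Then $\psi_k$ is bounded in $H^1_\loc$, and $\phi_k$ is bounded in $L^{q_0}_\loc$ by \eqref{star}. Along a subsequence, $\psi_k\to\psi$ in $L^2_\loc$ and almost everywhere, and $\phi_k\to e^\psi$ weakly in $L^{q_0}_\loc$. Hence $e^\psi$ is a solution, and \eqref{star} persists by Fatou's lemma.
\end{proof}

\subsection{Heat kernel bounds}

Given $\phi$, a cube $I$ of side $\sqrt t$ and $g\in L^2$, we set
\begin{equation}\label{wA}
w_I=|I|^{1/q}\phi_I,\qquad A_I(g)=|I|^{1/q-1/2}\norm{e^{-\dist(\cdot,I)/\sqrt t}g}_2.
\end{equation}

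\begin{lemma}\label{heat}
Let $V$ be smooth and bounded, and let $\phi=e^\psi$ be a smooth positive supersolution satisfying \eqref{star} on all balls. Then $v=\phi^{-1}e^{-tH}g$ satisfies $|v|\le CA_I(g)/w_I$ on $I$. If $\phi$ is a solution, then also, for some $\alpha>0$,
$$
|v(x)-v(x')|\le C(|x-x'|/\sqrt t)^\alpha A_I(g)/w_I,\quad x,x'\in I.
$$
Here $C$ and $\alpha$ depend on $V$ and $\phi$ only through $\norm V_{L^{n/2,\infty}}$ and the constant in \eqref{star}.
\end{lemma}

\begin{proof}
Let $d\mu=\phi^2dx$. By \eqref{ricc} and \eqref{star}, $\mu(B)$ is comparable to $|B|e^{2\psi_B}$ and to $|B|\phi_B^2$, and $\mu$ is doubling. We claim that, for smooth real $h$,
\begin{equation}\label{poin}
\inf_c\int_B|h-c|^2d\mu\le Cr^2\int_{2B}|\nabla h|^2d\mu.
\end{equation}

Suppose first that $B$ is a unit ball with $\psi_B=0$, that $0\le h\le1$, and that each of the values $0$ and $1$ is taken on at least a fraction $2^{-n-1}$ of $B$. Let $\zeta=\min\{1,(2+\psi/L)_+\}$. For large $L$, \eqref{ricc} shows that $\zeta=1$ outside a small part of $B$. The usual Poincar\'e inequality for $\zeta h$ then gives
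$$
c\le\norm{\nabla(\zeta h)}_{L^2(B)}\le e^{2L}\norm{\phi\nabla h}_{L^2(B)}+C/L.
$$
Thus $\norm{\phi\nabla h}_{L^2(B)}$ is bounded from below.

Now let $h$ be general, let $m(B)$ be a median of $h$ on $B$ for Lebesgue measure, and put $\omega=\phi^2|\nabla h|^2$. By truncation and scaling, the preceding bound shows that
$$
|m(B')-m(B)|\le Cre^{-\psi_B}(\omega_B)^{1/2}
$$
whenever $B'\subset B$ has radius $r/2$. For $x\in B$ put $B_{-1}=2B$ and $B_j=B(x,2^{-j}r)$, $j\ge0$. Then
$$
\phi(x)|h(x)-m(2B)|\le C\sum_{j\ge-1}2^{-j}r\,e^{\psi(x)-\psi_{B_j}}(\omega_{B_j})^{1/2}.
$$
By Fubini's theorem and \eqref{star}, the $j$-th term has $L^2(B)$ norm at most $C2^{-j}r(\int_{2B}\omega)^{1/2}$. This proves \eqref{poin}.

On a complete weighted manifold, doubling and \eqref{poin} imply the parabolic Harnack inequality (the theorem of Grigor'yan and Saloff-Coste, see \cite{GrSa,Sal}). Consequently the heat kernel $k_t$ of the form $\int|\nabla h|^2d\mu$ on $L^2(\mu)$ satisfies
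$$
k_t(x,y)+\Big(\frac{\sqrt t}{|x-x'|}\Big)^\alpha|k_t(x,y)-k_t(x',y)|\le\frac{Ce^{-c|x-y|^2/t}}{\mu(B(x,\sqrt t))}
$$
for $|x-x'|\le\sqrt{nt}$. Since
$$
Q(\phi h)=\int\big(|\nabla h|^2+(V-\Delta\phi/\phi)|h|^2\big)d\mu,
$$
the kernel of $e^{-tH}$ is at most $\phi(x)k_t(x,y)\phi(y)$, with equality if $\phi$ is a solution. Both assertions follow from the Cauchy--Schwarz inequality in $L^2(\mu)$, doubling, and $\mu(I)^{1/2}\ge|I|^{1/2-1/q}w_I$.
\end{proof}

Let $\V(M)$ be the set of smooth bounded real $V$ such that $\norm V_{L^{n/2,\infty}}\le M$, $H\ge0$ and (H) holds with constant $M$. This set is invariant under translations and under $V\mapsto\lambda^2V(\lambda\,\cdot)$.

\begin{proposition}\label{smooth}
Suppose that $\psi\in H^1_\loc$ satisfies $\Delta\psi+|\nabla\psi|^2\le V$ and \eqref{star} on all balls, as is the case under {\rm(R)}. Then $V_\ep\in\V(M)$ with $M$ independent of $\ep$, and $Q$ is non-negative and closable.
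\end{proposition}

\begin{proof}
Both conditions on $(\psi,V)$ are convex and invariant under translations. So they hold for $(\eta_\ep*\psi,V_\ep)$, and $\phi=e^{\eta_\ep*\psi}$ is a smooth supersolution for $V_\ep$. Hence $H_\ep\ge0$, and Lemma \ref{heat} gives $\norm{\one_Ie^{-tH_\ep}g}_X\le CA_I(g)$. Summing over a grid of cubes of side $\sqrt t$,
$$
\norm{e^{-tH_\ep}g}_X\le C\Big(\sum_IA_I(g)^q\Big)^{1/q}\le Ct^{-1/p}\norm g_2.
$$
Therefore $V_\ep\in\V(M)$. Letting $\ep\to0$ we obtain $Q\ge0$ and \eqref{emb}, so $Q$ is closable.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Since $H\ge0$, we have $e^{-tH}=\pi^{-1}\int t(t^2+\tau^2)^{-1}e^{-i\tau H}d\tau$. H\"older's inequality in $\tau$ shows that (S) implies (H). The bound $\overline Q(e^{-tH}f)\le Ct^{-1}\norm f_2^2$ shows that (G) implies (H). Conversely, if $p>2$, then (H) and $u=e^{-tH}u+\int_0^tHe^{-\tau H}u\,d\tau$ give
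$$
\norm u_X\le Ct^{-1/p}(\norm u_2+t^{1/2}Q(u)^{1/2}),
$$
and (G) follows by optimizing in $t$.

In view of Propositions \ref{HR} and \ref{smooth}, the convergence $H_\ep\to H$ and Fatou's lemma, the equivalences will follow once we prove (S) \emph{uniformly for $V\in\V(M)$}. In the rest of this section $V\in\V(M)$, and constants depend on $V$ only through $M$.

\subsection{Estimates for local averages}

Fix $m\in(n/2,(n+1)/2)$ and define $s\in(2,2^*)$ by $1/s'-1/s=1/m$. Set
$$
[u]_\rho(x)=\norm u_{L^2(B(x,\rho))},\qquad[u]=[u]_1,\qquad W(x)=\norm V_{L^{r_0}(B(x,2))}.
$$
For fixed $\rho$, the $L^b$ norms of $[u]_\rho$ and $[u]$ are equivalent, and they decrease with $b$ up to constants. If $b\ge2$, then $\norm{[u]}_b\le C\norm u_b$.

Since $W^{r_0}$ is a local integral of $|V|^{r_0}\in L^{n/2r_0,\infty}$ and $n/2r_0>1$, we have
\begin{equation}\label{W}
\norm W_{L^{n/2,\infty}}+\norm W_\infty\le C,\qquad\norm W_b\le C_b\quad(b>n/2).
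\end{equation}
The same is true with any other fixed radius in place of $2$. It follows that
\begin{equation}\label{count}
\#\{x\in Z:\norm V_{L^{r_0}(B(x,\rho))}>\ep\}\le C(\ep,\rho,M)
\end{equation}
for every $1$-separated set $Z$.

Suppose that $(-\Delta+V)u=h$, put $\mathbf b=[u]_4+[h]_4$, and assume that $\norm u_{L^{q_0}(B(x,2))}\le C\mathbf b(x)$ for all $x$. By Lemma \ref{local}, this is the case for $u\in D(H)$. Then, for $0<\delta\le1/2$ and some $\theta>0$,
\begin{equation}\label{moll}
|\eta_\delta*(Vu)|\le C_\delta W\mathbf b,\qquad[u-\eta_\delta*u]\le C\delta^\theta\mathbf b.
\end{equation}
The first bound is H\"older's inequality. For the second, note that the $L^1(B(x,2))$ norm of $\Delta u$, and hence the $L^1(B(x,3/2))$ norm of $\nabla u$, is at most $C\mathbf b(x)$. So $\norm{u-\eta_\delta*u}_{L^1(B(x,1))}\le C\delta\mathbf b(x)$, which we interpolate with the $L^{q_0}$ bound.

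The following estimate is proved in Appendix \ref{appA}.

\begin{proposition}\label{LAP}
For $V\in\V(M)$, $1\le E\le4$ and $0<|\ep|\le1$,
$$
\norm{[(H-E-i\ep)^{-1}f]}_s\le C\norm{[f]}_{s'}.
$$
\end{proposition}

\begin{proposition}\label{avg}
If $f=\one_{[1,4]}(H)f$, then $\norm{[e^{-itH}f]}_{L^p_tL^q_x}\le C\norm f_2$.
\end{proposition}

\begin{proof}
Let $u=e^{-itH}f$ and $\mathbf b=[u]_4+[Hu]_4$. Define $b_0>n/2$ by $1/b_0=1/n+1/(2m)$. By \eqref{W}, $W=a_1a_2$ with $a_1=W^{b_0/n}\in L^n$ and $a_2=W^{b_0/2m}\in L^{2m}$.

Let $A$ be multiplication by $(a_2^2*\one_{B(0,4)})^{1/2}$. Then
$$
\norm{Ag}_2=\norm{a_2[g]_4}_2\le C\norm{[g]}_s,\qquad\norm{[Ag]}_{s'}\le C\norm g_2.
$$
By Proposition \ref{LAP}, $A(H-E-i\ep)^{-1}A$ is uniformly bounded on $L^2$. Kato's theorem on local smoothness \cite[Theorem XIII.30]{ReSi}, applied to $f$ and $Hf$, yields $\norm{a_2\mathbf b}_{L^2_tL^2_x}\le C\norm f_2$. Hence $\norm{W\mathbf b}_{L^2_tL^{2_*}_x}\le C\norm f_2$.

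Now $(i\partial_t+\Delta)(\eta_\delta*u)=\eta_\delta*(Vu)$. So \eqref{moll} and the free inhomogeneous estimates \cite{KeTa} give $\norm{\eta_\delta*u}_{L^p_tL^q_x}\le C_\delta\norm f_2$. Let $N_T<\infty$ be the best constant in the asserted estimate on the time interval $[-T,T]$. The second bound in \eqref{moll} gives $N_T\le C_\delta+C\delta^\theta N_T$. We choose $\delta$ small and let $T\to\infty$.
\end{proof}

\subsection{The strong-type estimate}

We use Littlewood--Paley theory in time rather than in space.

\begin{lemma}\label{LP}
Let $Y$ be an $L^q$ space, $2\le p,q<\infty$, and let $F_j\in L^p(\R;Y)$ be finitely many functions with time frequencies in $[-4^{j+1},-4^j]$. Then
$$
\Big\|\sup_k\big\|\sum_{j\le k}F_j\big\|_Y\Big\|_{L^p_t}\le C\Big(\sum_j\norm{F_j}_{L^p_tY}^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that all $j$ have the same parity. The bound for the full sum $F$ follows from the Littlewood--Paley inequality in $L^p_tY$ (see \cite[Chapter 5]{HNVW}) and Minkowski's inequality. Each partial sum is the convolution of $F$ with a dilate of a fixed Schwartz function. Its norm is therefore dominated by the Hardy--Littlewood maximal function of $\norm{F(\cdot)}_Y$.
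\end{proof}

By (H), zero is not an eigenvalue of $H$. We may therefore assume that
$$
f=\sum_{|j|\le J}f_j,\qquad f_j=\one_{[4^j,4^{j+1})}(H)f,
$$
for some $J$. Put $u_j=e^{-itH}f_j$.

Let $X=L^q$. Lemma \ref{local} on unit balls gives $\norm{u_0}_q\le C\norm{[u_0]+[Hu_0]}_q$. By Proposition \ref{avg} and scaling, $\norm{u_j}_{L^p_tL^q_x}\le C\norm{f_j}_2$ for all $j$. Lemma \ref{LP} now proves (S).

\subsection{The weak-type estimate}

Let $X=L^{q,\infty}$ and let $\phi$ be the solution given by Proposition \ref{HR}. It is smooth and strictly positive because $V$ is smooth. Let $\D_j$ be the family of dyadic cubes of side $2^{-j}$, which we call cubes of level $j$. With the notation \eqref{wA}, put
$$
v_j=u_j/\phi,\qquad A_I=A_I(e^{4^{-j}H}u_j)\quad(I\in\D_j),\qquad a_j(t)=\Big(\sum_{I\in\D_j}A_I^q\Big)^{1/q}.
$$
Proposition \ref{avg} and scaling give $\norm{a_j}_{L^p_t}\le C\norm{f_j}_2$. By Lemma \ref{heat}, for $x,x'\in I\in\D_j$,
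\begin{equation}\label{vj}
|v_j(x)|\le\frac{CA_I}{w_I},\qquad|v_j(x)-v_j(x')|\le C(2^j|x-x'|)^\alpha\frac{A_I}{w_I}.
\end{equation}

We first control the frequencies below the inverse size of a cube.

\begin{lemma}\label{tree}
The function
$$
Z(t)=\sup_k\sup_{I\in\D_k}\sup_{x\in I}w_I\Big|\sum_{j\le k}v_j(t,x)\Big|
$$
satisfies $\norm Z_{L^p_t}\le C\norm f_2$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_N$ be distinct dyadic subcubes of $I$ of the same level. Integrating $\phi$ over their union and using $\norm{\one_I\phi}_X\le Cw_I$, we find
\begin{equation}\label{pack}
w_{I_1}+\dots+w_{I_N}\le C_0N^{1-1/q}w_I.
\end{equation}
The case $N=1$ shows that it is enough to consider the levels $|k|\le J$.

We partition the cubes of these levels into trees. Every cube of level $-J$ is a top. The tree of a top $T$ consists of the cubes $I\subset T$ such that $w_{I'}>w_T/2$ for all dyadic $I'$ with $I\subset I'\subset T$. The children of its members which are not members become new tops. By \eqref{pack}, $w_T/2<w_I\le C_0w_T$ in the tree, and the tree has at most $N_0=(2C_0)^q$ cubes of each level.

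Next we partition each tree into chains. If a cube has children in the tree, we link it to one of them whose descendants in the tree reach the deepest level. Consider the path from $T$ to a cube $I$ of its tree. It meets each chain in an initial segment. Whenever it leaves a chain, that chain continues at least to the level of $I$. Distinct chains are disjoint, so the path meets at most $N_0$ chains.

For a chain $\Gamma$, let $T(\Gamma)$ be the top of its tree and choose a point $x_\Gamma$ in its smallest cube. Define a sequence $d_j(t)$, indexed by all chains, as follows. Its $\Gamma$-th entry is $w_{T(\Gamma)}v_j(t,x_\Gamma)$ if $\Gamma$ has a cube of level $j$, and zero otherwise. By \eqref{vj}, $\norm{d_j}_{\ell^q}\le Ca_j$. Lemma \ref{LP} and $p\ge2$ show that
$$
Z_1=\sup_k\big\|\sum_{j\le k}d_j\big\|_{\ell^q}+\sup_ja_j\quad\text{satisfies}\quad\norm{Z_1}_{L^p_t}\le C\norm f_2.
$$

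Let $x\in I\in\D_k$. The dyadic cubes which contain $I$ split into initial segments of chains. Suppose that one segment lies in $\Gamma$ and occupies the levels $a\le j\le b$. Then $|x-x_\Gamma|\le C2^{-b}$, and \eqref{vj} gives
$$
w_{T(\Gamma)}\Big|\sum_{j=a}^bv_j(t,x)\Big|\le Z_1+C\sum_{j=a}^b2^{-\alpha(b-j)}a_j\le CZ_1.
$$
Let $T_1\supset\dots\supset T_N$ be the tops which contain $I$. Each of their trees contributes at most $N_0$ segments, and $w_I\le C_02^{i-N}w_{T_i}$. Summing over $i$ we get $Z\le CZ_1$.
\end{proof}

Call $I\in\D_j$ \emph{bad} if $2^{j(n/r_0-2)}\norm V_{L^{r_0}(3I)}>\ep_1$, where $\ep_1\in(0,1)$ will be chosen presently. By \eqref{count} and scaling, the number of bad cubes of each level is bounded. Since $V$ is bounded, there are none at large levels. Let $G_j$ be the set of points which lie in no bad cube of level at least $j$.

\begin{lemma}\label{good}
If $\ep_1$ is small enough, then $\norm{\one_{I\cap G_j}\phi}_{2q}\le C|I|^{1/2q}\phi_I$ for all $I\in\D_j$.
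\end{lemma}

\begin{proof}
We use an iteration in the manner of \cite{CaPe}. Suppose that $I$ is not bad, and normalize so that $|I|=\phi_I=1$. Then $\norm{V\phi}_{L^1(3I)}\le C\ep_1$. Subtracting the Newtonian potential of $\one_{3I}V\phi$, we write $\phi$ on $3I$ as a harmonic function plus a function of $L^1$ norm at most $C\ep_1$. The harmonic part is bounded on $I$ by a constant $C_1\ge1$ independent of $\ep_1$.

Consider the maximal dyadic cubes $I'\subset I$ with $\phi_{I'}>2C_1\phi_I$. Their total measure is at most $C\ep_1|I|$. They satisfy $\phi_{I'}\le\Lambda\phi_I$, where $\Lambda=2^{n+1}C_1$, and outside them $\phi\le\Lambda\phi_I$ almost everywhere.

A dyadic cube of level at least $j$ which meets $G_j$ is not bad, so we can iterate and obtain
$$
|\{x\in I\cap G_j:\phi(x)>\Lambda^i\phi_I\}|\le(C\ep_1)^i|I|,\quad i\ge1.
$$
It suffices to take $C\ep_1\Lambda^{2q}\le1/2$.
\end{proof}

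We now decompose
$$
e^{-itH}f=\sum_j\one_{G_j}u_j+\sum_k\one_{G_{k+1}\setminus G_k}\sum_{j\le k}u_j.
$$
By \eqref{vj} and Lemma \ref{good}, $\norm{\one_{G_j}u_j}_q\le Ca_j$. The sets $G_j$ do not depend on time, so Lemma \ref{LP} bounds the first sum in $L^p_tL^q_x$ by $C\norm f_2$.

The second sum is at most $Z(t)\Theta(x)$ in absolute value, where
$$
\Theta=\sum_k\Theta_k,\qquad\Theta_k=\sum_{I\in\D_k\ \mathrm{bad}}\one_{I\cap G_{k+1}}\,\phi/w_I.
$$
The $\Theta_k$ live on disjoint sets of measure at most $C2^{-nk}$. Lemma \ref{good}, applied to the children of the bad cubes, gives $\norm{\Theta_k}_{2q}^{2q}\le C2^{nk}$. Therefore
$$
|\{\Theta>\lambda\}|\le C\sum_k\min\{2^{-nk},\lambda^{-2q}2^{nk}\}\le C\lambda^{-q}.
$$
Together with Lemma \ref{tree}, this proves (S).

It remains to check the assertion on the spectrum, for a general $V$ satisfying (H). We apply Proposition \ref{LAP} to dilates of $V_\ep$ and let $\ep\to0$. For $f\in C_0^\infty$ we find that $\langle(H-z)^{-1}f,f\rangle$ is bounded for non-real $z$ near any point of $(0,\infty)$. So the spectrum is absolutely continuous there, and zero is not an eigenvalue by (H). The proof of Theorem \ref{main} is complete. \qed

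\section{Proofs of the consequences}\label{sec5}

\begin{proof}[Proof of Corollary \ref{structure}]
The hypotheses of Proposition \ref{smooth} are convex in $(\psi,V)$ and are preserved when $V$ increases. As we saw in Section \ref{sec4}, they imply (S). The last assertion follows from (R) and Gehring's lemma \cite{Geh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Let $X=L^{2^*,\infty}$. In case (2), let $\nu\ge-\CH$ be the lowest eigenvalue of $-\Delta_{\mathbb S^{n-1}}+a$. Its positive eigenfunction $Y$ is bounded from above and below. The function
$$
\phi=|x|^{-\beta}Y(x/|x|),\qquad\beta=(n-2)/2-\sqrt{\CH+\nu},
$$
is a positive supersolution. It satisfies (R) because $\beta\le n/2^*$.

In case (3), $\phi=G^{1/2}$ is a positive supersolution. The inequality
$$
\norm{\one_BG}_{L^{n/(n-2),\infty}}\le C_n|B|^{(n-2)/n}\inf_BG
$$
holds for each term of $G$, and hence for $G$. Taking square roots gives (R).

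In case (1), let $H^c$ be the operator with potential $-\CH|x|^{-2}$ and $Q^c$ its form. By case (2) it satisfies (H) and \eqref{emb}. Let $u^*$ be the symmetric decreasing rearrangement of $|u|$. The P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities give $Q(u)\ge Q^c(u^*)$. Thus $Q$ is non-negative, satisfies \eqref{emb}, and is closable.

The operators $H^N=-\Delta+\max\{V,-N\}$ converge to $H$ in the strong resolvent sense, by monotone convergence of forms \cite[Theorem VIII.3.11]{Kat}. For $f,g\ge0$, Trotter's formula and the Brascamp--Lieb--Luttinger inequality \cite{BLL} give
$$
\langle e^{-tH^N}f,g\rangle\le\langle e^{t(\Delta+\min\{\CH|x|^{-2},N\})}f^*,g^*\rangle\le\langle e^{-tH^c}f^*,g^*\rangle.
$$
Taking $g$ to be an indicator function and letting $N\to\infty$, we obtain (H) for $H$.

In all three cases Theorem \ref{main} gives \eqref{weak}. Since $\norm u_q\le C\norm u_2^{1-2/p}\norm u_{L^{2^*,\infty}}^{2/p}$ for $p>2$, \eqref{Str} follows from \eqref{weak} and unitarity. Duality and the Christ--Kiselev lemma \cite{ChKi} then give \eqref{inhom}.
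\end{proof}

\begin{proof}[Proof of Proposition \ref{threshold}]
The function $\phi=\langle x\rangle^{-\beta}$ is a positive solution. Let $e^\psi$ be any positive supersolution. Testing \eqref{ricc} with $u^2$ gives $\int|\nabla u-u\nabla\psi|^2\le Q(u)$ for real $u\in C_0^\infty$. Since $2\beta\ge n-2$, there are logarithmic cut-offs $\chi_j\to1$ with $Q(\chi_j\phi)=\int\phi^2|\nabla\chi_j|^2\to0$. Hence $e^\psi$ is a multiple of $\phi$.

Now $\phi$ satisfies (R) for $L^q$ exactly when $\beta q<n$, and for $L^{q,\infty}$ exactly when $\beta q\le n$. We apply Theorem \ref{main}, and interpolate with unitarity to cover $q\le3$ when $n=3$.
\end{proof}

\appendix

\section{A uniform resolvent estimate}\label{appA}

We keep the exponents $m,s$ of Section \ref{sec4} and define $\gamma\in(0,1/2)$ by $2\gamma=(n+1)/(2m)-1$. We write $R_0(z)=(-\Delta-z)^{-1}$, $P=-\Delta-E$ and $P_k=e^{k\cdot x}Pe^{-k\cdot x}$ for $k\in\R^n$. Let $\varsigma=\operatorname{sgn}(k\cdot D)$ if $k\ne0$, and $\varsigma=-1$ if $k=0$.

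\begin{lemma}\label{free}
Let $E\ge0$, $K^{-1}\le E+|k|^2\le K$ and $0<\ep\le1$. Then $G_{k,\ep}=(P_k+i\ep\varsigma)^{-1}$ satisfies, with $C=C(K)$,
\begin{equation}\label{G}
\norm{G_{k,\ep}f}_s+\ep^{1/2}\norm{G_{k,\ep}f}_{H^1}\le C\norm f_{s'},\qquad\norm{G_{k,\ep}f}_s\le C\ep^{-1/2}\norm f_2.
\end{equation}
Moreover,
\begin{equation}\label{holder}
\norm{R_0(1+i\ep)-R_0(1+i\ep')}_{s'\to s}\le C\ep^{2\gamma},\quad0<\ep'\le\ep\le1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda^2=E+|k|^2$, $a=|\xi|^2-\lambda^2$ and $c=2|k\cdot\xi|+\ep$. The symbol of $G_{k,\ep}$ is
$$
G(\xi)=(a+i\varsigma c)^{-1}=-i\varsigma\int_0^\infty e^{i\varsigma ta}e^{-tc}dt.
$$
For $T\le t\le2T$, the multiplier $\int_T^te^{\pm i\tau a}d\tau$ has norm at most $T$ on $L^2$. Its kernel is a constant multiple of
$$
\int_T^t\tau^{-n/2}e^{\mp i(|x|^2/4\tau+\lambda^2\tau)}d\tau.
$$
This is $O(T^{1-n/2})$ trivially. For $T\ge1$ it is $O(T^{(1-n)/2})$ by van der Corput's lemma, applied with the first derivative if $|x|\le\lambda T$ and with the second otherwise. By interpolation, the norm from $L^{s'}$ to $L^s$ is at most $C\min\{T^{1-n/2m},T^{-2\gamma}\}$.

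The symbols $\sigma_t=\one_{\{\varsigma=\pm1\}}e^{-tc}$ and $t\partial_t\sigma_t$ are functions of $k\cdot\xi$ of uniformly bounded variation. Hence they are uniformly bounded multipliers on $L^s$. Integrating by parts on $[T,2T]$ and summing over dyadic $T$, we get $\norm{G_{k,\ep}}_{s'\to s}\le C$. The same argument with $\sigma_t=e^{-t\ep'}-e^{-t\ep}$ gains a factor $\min\{1,T\ep\}$ and proves \eqref{holder}.

The remaining bounds follow by Plancherel's theorem and duality from
$$
\ep|G|^2\le-\Im(\varsigma G),\qquad|\xi|^2|G|^2=\Re G+\lambda^2|G|^2.\qedhere
$$
\end{proof}

We call $u\in L^{q_0}_\loc$ a \emph{regular solution} with energy $E\ge0$ and constant $M$ if $(-\Delta+V-E)u=0$ for some real $V$ with $\norm V_{L^{n/2,\infty}}\le M$, and
\begin{equation}\label{reg}
\norm u_{L^{q_0}(B)}\le Mr^{n/q_0-n/2}(1+Er^2)\norm u_{L^2(2B)}\quad\text{for all balls }B.
\end{equation}
Translations and dilations preserve this notion, with the same $M$ and the rescaled energy. If $E\le1$, then \eqref{moll} holds with $\mathbf b=[u]_4$.

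We need a compactness property. Suppose that $u_j$, $V_j$ and $(-\Delta+V_j)u_j$ are bounded in $L^{q_0}_\loc$, $L^{n/2,\infty}$ and $L^2_\loc$, respectively. Then $\Delta u_j$ is bounded in $L^1_\loc$. So, along a subsequence, $u_j\to u$ in $L^b_\loc$ for all $b<q_0$, and $V_j\rightharpoonup V$ in $L^b_\loc$ for all $1<b<n/2$. Since $q_0>n/(n-2)$, it follows that $V_ju_j\to Vu$ as distributions.

\begin{theorem}\label{rellich}
A regular solution with energy $1$ which satisfies $\norm u_{L^2(B(0,R))}=O(R^{1/2-\gamma})$ as $R\to\infty$ vanishes identically.
\end{theorem}

This is proved in Appendix \ref{appB}.

\begin{proof}[Proof of Proposition \ref{LAP}]
By scaling and conjugation we may take $E=1$ and $\ep>0$. If the estimate fails, there are $V_j\in\V(M)$, $\ep_j\in(0,1]$ and $u_j\in H^2$ such that
$$
\norm{[u_j]}_s=1,\qquad f_j=(-\Delta+V_j-1-i\ep_j)u_j,\qquad\norm{[f_j]}_{s'}\to0.
$$
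Then $\ep_j\norm{u_j}_2^2\le|\langle f_j,u_j\rangle|\to0$. Since $\norm{u_j}_2\ge c$, also $\ep_j\to0$.

Fix a small $\delta$ and put $\tilde u_j=\eta_\delta*u_j$ and $g_j=\eta_\delta*(f_j-V_ju_j)$, so that $\tilde u_j=R_0(1+i\ep_j)g_j$. By \eqref{moll} and \eqref{G},
$$
c\le\norm{\tilde u_j}_s\le C\norm{g_j}_{s'}\le C\norm{W_j[u_j]_4}_{s'}+o(1).
$$
By \eqref{W}, $g_j$ is bounded in $L^{s'}$. Using \eqref{W} with an exponent slightly smaller than $m$, we also see that $\norm{[u_j]}_b\ge c$ for some finite $b>s$. Hence $\norm{[u_j]}_\infty\ge c$, and after a translation $[u_j](0)\ge c$.

By Lemma \ref{local} and compactness, a subsequence of $u_j$ converges in $L^2_\loc$ to a regular solution $u\ne0$ with energy $1$ and $[u]\in L^s$. We may assume that $g_j\rightharpoonup g$ in $L^{s'}$. Put $\tilde u=\eta_\delta*u$ and $v_\ep=R_0(1+i\ep)g$. For $\ep_j\le\ep\le1$, \eqref{holder} gives $\norm{\tilde u_j-R_0(1+i\ep)g_j}_s\le C\ep^{2\gamma}$ and
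$$
\ep\norm{R_0(1+i\ep)g_j}_2^2=\Im\langle R_0(1+i\ep)g_j,g_j\rangle\le\ep_j\norm{\tilde u_j}_2^2+C\ep^{2\gamma}.
$$
Letting $j\to\infty$, we find that $\norm{v_\ep}_2\le C\ep^{\gamma-1/2}$ and that $v_\ep\to\tilde u$ in $L^s$ as $\ep\to0$.

Write $B_R=B(0,R)$, $R\ge1$. The Agmon--H\"ormander estimate \cite{AgHo} gives $\norm{\one_{B_R}R_0(1\pm i\ep)\one_{B_R}}_{2\to2}\le CR$. By the first resolvent identity, $\norm{\one_{B_R}R_0(1+i\ep)}_{2\to2}\le C(R/\ep)^{1/2}$. Since $v_\ep-v_{\ep/2}=\frac{i\ep}2R_0(1+i\ep/2)v_\ep$, we obtain
$$
\norm{v_\ep-v_{\ep/2}}_{L^2(B_R)}\le CR^{1/2}\ep^\gamma.
$$
Summing over $\ep=2^{-l}/R$, $l\ge0$, gives $\norm{\tilde u}_{L^2(B_R)}\le CR^{1/2-\gamma}$.

If $\delta$ was chosen small enough, \eqref{moll} shows that
$$
\norm u_{L^2(B_R)}\le C\norm{\tilde u}_{L^2(B_{R+2})}+\tfrac12\norm u_{L^2(B_{R+5})}.
$$
As $[u]$ is bounded, iteration gives $\norm u_{L^2(B_R)}\le CR^{1/2-\gamma}$. This contradicts Theorem \ref{rellich}.
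\end{proof}

\section{Proof of Theorem \ref{rellich}}\label{appB}

The potential need not be small in $L^{n/2,\infty}$ on any open set, so the usual unique continuation theorems do not apply. We use instead \eqref{count}, which says that at each scale the potential is large at only boundedly many places.

\subsection{A Carleman estimate for regular solutions}

Let $E\in\{0,1\}$. Let $\Omega$ be open, $S\subset\Omega$ compact, $\Phi:\Omega\to\R$ continuous and $\ell:\Omega\to[10,\infty)$ smooth with $|\nabla\ell|\le1/10$. We make two assumptions, with a constant $K$.
\begin{itemize}
\item[(A1)] For $y\in S$, the ball $B(y,4\ell(y))$ lies in $\Omega$. On this ball $|\Phi(x)-\Phi(y)-k_y\cdot(x-y)|\le K$ for some $k_y$ with $K^{-1}\le E+|k_y|^2\le K$.
\item[(A2)] $\norm{e^\Phi\ell^{-1/2}(|v|+|\nabla v|)}_2\le K\norm{e^\Phi\ell^{1/2}Pv}_2$ for all $v\in C_0^\infty(\Omega)$.
\end{itemize}

\begin{lemma}\label{carl}
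Let $u$ be a regular solution with energy $E$ and constant $M$. Let $0\le\chi\le1$ be smooth, supported in $S$, and satisfy $|\nabla\chi|+|\Delta\chi|\le K/\ell$. There are $\ep_0,C>0$, depending only on $K$ and $M$, such that if $\norm W_{L^m(S)}\le\ep_0$, then
$$
\norm{e^\Phi\chi[u]}_s\le C\norm{e^\Phi\ell^{-1/2}u}_{L^2(T)},
$$
where $T$ is the $10$-neighborhood of $\supp\nabla\chi$.
\end{lemma}

\begin{proof}
We first show that, if $v,f,g$ are smooth and supported in $S$ and $Pv=f+g$, then
\begin{equation}\label{mixed}
\norm{e^\Phi v}_s\le C\mathcal R,\qquad\mathcal R=\norm{e^\Phi f}_{s'}+\norm{e^\Phi\ell^{1/2}g}_2.
\end{equation}
Cover $S$ by balls $B_j=B(y_j,\ell_j)$, where $y_j\in S$ and $\ell_j=\ell(y_j)$, so that the $4B_j$ have bounded overlap. Take cut-offs $\chi_j\in C_0^\infty(2B_j)$ and $\tilde\chi_j\in C_0^\infty(3B_j)$ at scale $\ell_j$, with $\sum\chi_j=1$ on $S$ and $\tilde\chi_j=1$ on $2B_j$. Write $k_j=k_{y_j}$ and $G_j=G_{k_j,1/\ell_j}$, and put
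$$
w=\sum_j\tilde\chi_je^{-k_j\cdot x}G_j(e^{k_j\cdot x}\chi_jf).
$$
We have $P_{k_j}G_j=1-i\ell_j^{-1}\varsigma G_j$. Hence (A1), \eqref{G} and $s'\le2$ give
$$
\norm{e^\Phi\ell^{-1/2}(|w|+|\nabla w|)}_2+\norm{e^\Phi\ell^{1/2}(Pw-f)}_2\le C\norm{e^\Phi f}_{s'}.
$$
Applying (A2) to $v-w$, we obtain $\norm{e^\Phi\ell^{-1/2}(|v|+|\nabla v|)}_2\le C\mathcal R$.

Next, $h=e^{k_j\cdot x}\chi_jv$ satisfies $h=G_j(P_{k_j}h+i\ell_j^{-1}\varsigma h)$. So \eqref{G} gives
$$
\norm{e^\Phi\chi_jv}_s\le C\norm{e^\Phi\chi_jf}_{s'}+C\big\|e^\Phi\big(\ell^{1/2}|g|+\ell^{-1/2}(|v|+|\nabla v|)\big)\big\|_{L^2(2B_j)}.
$$
Summing in $\ell^s$ proves \eqref{mixed}.

Now let $\mathcal I$ and $\mathcal J$ be the norms on the left and right sides of the assertion, and put $\tilde u=\eta_\delta*u$. Under translations of bounded length, $\Phi$ changes by $O(1)$. The function $\chi$ changes by $O(1/\ell)$, and only near $\supp\nabla\chi$. Moreover $[u]_4$ is bounded by a finite sum of translates of $[u]$, and $|\tilde u|+|\nabla\tilde u|\le C_\delta[u]$. It follows that
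$$
\norm{e^\Phi\chi[u]_4}_s\le C(\mathcal I+\mathcal J),\qquad\norm{e^\Phi\chi[\tilde u]}_s\le C\norm{e^\Phi\chi\tilde u}_s+C_\delta\mathcal J.
$$
By \eqref{moll}, we can fix $\delta$ so small that $\mathcal I\le C\norm{e^\Phi\chi\tilde u}_s+C\mathcal J$.

Finally we apply \eqref{mixed} with $v=\chi\tilde u$, $f=-\chi\,\eta_\delta*(Vu)$ and $g=-2\nabla\chi\cdot\nabla\tilde u-(\Delta\chi)\tilde u$. By \eqref{moll} and H\"older's inequality, $\mathcal R\le C\ep_0(\mathcal I+\mathcal J)+C\mathcal J$. The lemma follows when $\ep_0$ is small.
\end{proof}

Suppose from now on that $u\ne0$ satisfies the hypotheses of Theorem \ref{rellich}.

\subsection{Superexponential decay}

We show that $e^{\tau|x|}u\in L^2$ for every $\tau\ge1$. In this subsection $r=|x|$. For $L\ge1$, define a bounded function $h$ by $h(0)=0$ and
$$
h'(r)=\tau(1+r/L)^{-\gamma/2}(1+r/(AL))^{-1},
$$
where $A$ is so large that $2\tau^2A^{-\gamma}\le\gamma/4$. With $y=r/(AL)$,
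$$
\gamma h'^2+2rh'h''\ge-2\tau^2(1+Ay)^{-\gamma}y(1+y)^{-3}\ge-\gamma/4.
$$
Also $|h''|+r|h'''|\le C\tau/r$. Hence $\kappa_h=1+h'^2-h''$ satisfies $\gamma\kappa_h+r\kappa_h'\ge\gamma/2$ for $r>R_*$, with $R_*$ independent of $L$.

Let $v\in C_0^\infty(\{r>R_*\})$. Regard $\mathsf v=r^{(n-1)/2}e^hv$ and $\mathsf g=-r^{(n-1)/2}e^hPv$ as functions of $r$ with values in $L^2(\mathbb S^{n-1})$. Then
$$
\mathsf g=\mathsf v''-2h'\mathsf v'+(\kappa_h-r^{-2}\Lambda)\mathsf v,\qquad\Lambda=-\Delta_{\mathbb S^{n-1}}+\tfrac14(n-1)(n-3).
$$
Following \cite{Dat}, we set $F=\norm{\mathsf v'}^2+\kappa_h\norm{\mathsf v}^2-r^{-2}\langle\Lambda\mathsf v,\mathsf v\rangle$ and compute
\begin{align*}
r^{1-\gamma}(r^\gamma F)'={}&(\gamma+4rh')\norm{\mathsf v'}^2+(\gamma\kappa_h+r\kappa_h')\norm{\mathsf v}^2\\
&+(2-\gamma)r^{-2}\langle\Lambda\mathsf v,\mathsf v\rangle+2r\Re\langle\mathsf g,\mathsf v'\rangle.
\end{align*}
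Integration and the Cauchy--Schwarz inequality give
$$
\int r^{\gamma-1}e^{2h}(|v|^2+|\nabla v|^2)dx\le C_\tau\int\frac{r^{\gamma+1}}{1+rh'}e^{2h}|Pv|^2dx.
$$
This is (A2) on $\Omega=\{r>R_*\}$ for
$$
\ell=\tfrac1{20}r(1+rh')^{-1/2},\qquad e^\Phi=e^hr^{(\gamma-1)/2}\ell^{1/2}.
$$
Since $|(rh')'|\le h'$, we have $|\ell'|\le1/10$. After increasing $R_*$ we have $\ell\ge10$. The Hessian of $h(|x|)$ is $O(h'/r)=O(\ell^{-2})$. So (A1) holds for $S\subset\{r\ge2R_*\}$, with $k_y=h'(|y|)y/|y|$. The constant $K$ is independent of $L$ and $S$.

Choose $R_1\ge2R_*$ such that $\norm W_{L^m(\{r\ge R_1\})}\le\ep_0$. We apply Lemma \ref{carl} with a cut-off $\chi$ which equals $1$ on $\{2R_1\le r\le R\}$ and is supported in $\{R_1\le r\le2R\}$. The outer part of $T$ contributes at most $C_LR^{(\gamma-1)/2}R^{1/2-\gamma}$, which tends to zero as $R\to\infty$. The inner part is bounded independently of $L$. Letting $R\to\infty$ and then $L\to\infty$, we get $e^{\tau r}r^{-1/2}[u]\in L^s(\{r>2R_1\})$. As $\tau$ is arbitrary, the claim follows.

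\subsection{Reduction to zero energy}

For $\tau\ge1$, $u_\tau=u(\cdot/\tau)$ is a regular solution with energy $\tau^{-2}$ and the same constant. Let $W_\tau$ be the corresponding function $W$. For $k\in B(2e_1,1)$ put $F_k=e^{k\cdot x}[u_\tau]_4$ and $v=e^{k\cdot x}(\eta_\delta*u_\tau)$. By the previous subsection, both belong to $L^2\cap L^\infty$.

Letting $\ep\to0$ in $v=G_{k,\ep}(P_kv+i\ep\varsigma v)$ and using \eqref{G}, we get $\norm v_s\le C\norm{P_kv}_{s'}$. With \eqref{moll} and a small $\delta$, this yields
$$
\norm{F_k}_s\le C\norm{W_\tau F_k}_{s'}
$$
uniformly in $\tau$ and $k$. By \eqref{W}, the $L^m$ norm of $W_\tau$ on $\{W_\tau\le\ep\}$ is at most $C\ep^{1-n/2m}$. For a small fixed $\ep$, that part of the right side can be absorbed. By \eqref{count}, the set $\{W_\tau>\ep\}$ is covered by unit balls centered at points $x_1,\dots,x_N$, where $N$ is bounded independently of $\tau$. Therefore
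$$
e^{k\cdot x}[u_\tau](x)\le C\max_{i\le N}e^{k\cdot x_i}[u_\tau]_5(x_i),\quad x\in\R^n,\ k\in B(2e_1,1).
$$

For each $i$, the set of $k\in B(2e_1,1)$ for which the maximum is attained at $i$ is convex. One of these sets has measure at least $c/N$. It thus contains a ball $B(k_\tau,\kappa)$, with $\kappa\in(0,1)$ independent of $\tau$. For this $i$, the function $U_\tau=u_\tau(x_i+\cdot)/[u_\tau]_5(x_i)$ satisfies
$$
[U_\tau]_5(0)=1,\qquad[U_\tau](x)\le Ce^{-k_\tau\cdot x-\kappa|x|}.
$$
Letting $\tau\to\infty$ along a subsequence and using compactness, we obtain a regular solution $U\ne0$ with energy $0$ such that
\begin{equation}\label{cone}
[U](x)\le Ce^{-k_0\cdot x-\kappa|x|},\qquad|k_0|\ge1+\kappa.
\end{equation}

\subsection{A Liouville theorem}

We finish the proof by showing that \eqref{cone} forces $U=0$. Define
$$
\Psi(x)=\limsup_{N\to\infty,\ x'\to x}N^{-1}\log[U](Nx').
$$
This function is upper semicontinuous and positively homogeneous of degree one, and $-\infty\le\Psi(x)\le-k_0\cdot x-\kappa|x|$.

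\begin{lemma}\label{visc}
Let $x_0\ne0$ and $\Psi(x_0)>-\infty$. Let $\varphi$ be smooth near $x_0$, with $\nabla\varphi(x_0)\ne0$, and suppose that the sum of the two smallest eigenvalues of $\nabla^2\varphi(x_0)$ is positive. Then $\Psi+\varphi$ does not have a local maximum at $x_0$.
\end{lemma}

\begin{proof}
Suppose that it does. Subtracting $|x-x_0|^4$ and a constant from $\varphi$, we may assume that the maximum is strict and equal to zero. The hypothesis implies H\"ormander's condition
$$
\nabla^2\varphi(\xi,\xi)+\nabla^2\varphi(\nabla\varphi,\nabla\varphi)>0\quad\text{for }\xi\perp\nabla\varphi,\ |\xi|=|\nabla\varphi|,
$$
near $x_0$. So the classical Carleman estimate (see \cite[Theorem 3.5]{LeLe}) gives, for small $\rho<|x_0|/4$ and large $N$,
$$
N^3\norm{e^{N\varphi}v}_2^2+N\norm{e^{N\varphi}\nabla v}_2^2\le C\norm{e^{N\varphi}\Delta v}_2^2,\quad v\in C_0^\infty(B(x_0,4\rho)).
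$$
After a dilation, this is (A2) with $E=0$, $\Omega=B(Nx_0,4N\rho)$, $\Phi=N\varphi(\cdot/N)$ and $\ell=\sqrt N$. Condition (A1) holds on $S=\overline{B(Nx_0,2N\rho)}$ by Taylor's formula. Moreover $\norm W_{L^m(S)}\to0$ as $N\to\infty$.

We apply Lemma \ref{carl} with a cut-off at scale $N$ which equals $1$ on $B(Nx_0,N\rho)$. The function $\Psi+\varphi$ is bounded by a negative constant on the compact set $\{\rho/2\le|x-x_0|\le3\rho\}$. Hence the right side in Lemma \ref{carl} is $O(e^{-cN})$ for some $c>0$. It follows that $e^\Phi[U]=O(e^{-cN})$ on $B(Nx_0,N\rho/2)$. Thus $(\Psi+\varphi)(x_0)\le-c$, a contradiction.
\end{proof}

Suppose that $\Psi$ is finite at some point other than the origin. For $k\in B(k_0,\kappa/4)$ put
$$
\varphi_k(x)=k\cdot x+\tfrac\kappa4|x|+\log|x|.
$$
The Hessian of $\varphi_k$ has the radial eigenvalue $-|x|^{-2}$ and the tangential eigenvalue $|x|^{-2}+\kappa/(4|x|)$. So it satisfies the condition of Lemma \ref{visc}.

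Since $\Psi+\varphi_k\le-\frac\kappa2|x|+\log|x|$, the function $\Psi+\varphi_k$ attains a finite maximum at some $x_k\ne0$. By Lemma \ref{visc}, $\nabla\varphi_k(x_k)=0$, that is,
$$
x_k=-\frac k{|k|(|k|-\kappa/4)}.
$$
Differentiating along the ray through $x_k$ and using homogeneity, we find $\Psi(x_k)=-x_k\cdot\nabla\varphi_k(x_k)=0$. The map $k\mapsto x_k$ is open, so $\Psi=0$ near $x_{k_0}$. Then $\varphi_{k_0}$ has a local maximum at $x_{k_0}$, which is impossible because $\Delta\varphi_{k_0}>0$.

Hence $\Psi=-\infty$ on the unit sphere. It follows that $[U](x)\le Ce^{-|x|}$, and so $U\in L^2$. Letting $r\to\infty$ in \eqref{reg} with $E=0$, we conclude that $U=0$. This contradiction proves Theorem \ref{rellich}. \qed

\end{document}
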